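# Ising behavior from pure Coulomb forces: rigorous results for half-filled lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-filled lattices of localized charges with $1/r$ repulsion are compared rigorously with the nearest-neighbor Ising model. The chain has no staggered order at any positive temperature, and its zero-temperature singularity is that of the Ising chain with kink energy exactly $1/4$. For two- and three-dimensional lattices built from chains at distance $R$, free energy and order parameter follow those of an explicit Ising model through its critical region, with errors exponentially small in $R$. In two dimensions, this holds for all correlation functions at all distances. Ising critical laws thus follow outside an exponentially narrow temperature window. That window and the isotropic lattices remain open.

---

Whether charges on a half-filled lattice order like a short-range Ising magnet has so far been judged from simulations and approximate theories. Möbius and Rößler found Ising exponents in dimensions $d=2,3$ and no transition for $d=1$ [1], and later refined their data [2]. Numerical and field-theoretic work reaches a similar verdict for quantum chains with summable antiferromagnetic tails [3]. On the rigorous side, reflection positivity proves order at low temperature [4] but does not describe the critical region. The proofs of planar Ising universality [5,6] treat weak perturbations of finite range. We know of no proof of Ising critical laws for a pure Coulomb system.

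To obtain such laws, we let the lattice geometry supply a small parameter. Sites $i=(x,y)$, with $x\in\mathbb Z_L$ and $y\in\mathbb Z_L^{d-1}$, are placed at $\mathbf r_i=(x,Ry)$. Here $d\le3$, $R\ge1$, $L$ is even, and $N=L^d$. With $s_i=2n_i-1=\pm1$, the Hamiltonian of Ref. [1] reads

$$H=\tfrac18\sum_{i\ne j}V(i-j)\,s_is_j .\tag{1}$$

We use periodic boundary conditions, with a convergence factor on the scale of the sample: $V=v_\mu^L$, where $v_\mu(\mathbf r)=e^{-\mu|\mathbf r|}/|\mathbf r|$ and $\mu=1/L$. The superscript $L$ denotes the sum over periodic images. Thus $V(i)\to1/|\mathbf r_i|$ as $L\to\infty$.

The staggered occupation is $\sigma_i=(-1)^{x+y_1+\dots+y_{d-1}}s_i$. We write $\bar\sigma=N^{-1}\sum_i\sigma_i$ and $\sigma_A=\prod_{a\in A}\sigma_a$, and measure energies from $\sigma\equiv1$. The comparison model is

$$H_I=\tfrac18\sum_{\parallel}(1-\sigma_i\sigma_j)+J\sum_{\perp}(1-\sigma_i\sigma_j),\qquad J=\sum_{k=1,3,\dots}K_0(\pi kR).\tag{2}$$

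The sums run over nearest-neighbor bonds along and across the chains, and $K_0$ is the modified Bessel function. For $d=1$ we put $J=0$. With $\beta=1/T$, define

$$K_\parallel=\beta/8,\qquad K_\perp=\beta J,\qquad z=e^{-\beta/4},\qquad \varepsilon=z^{1.01}.$$

Unless stated otherwise, we assume

$$z\le z_0,\qquad K_\perp\le4z,\qquad L\ge z^{-1/2},\tag{3}$$

where $z_0$ is a small absolute constant. For $d=2,3$, this forces $R$ to be large. The Ising critical region then lies at $K_\perp\asymp z\asymp\sqrt R\,e^{-\pi R}$, so powers of $z$ are exponentially small in $R$. Below, $c$ and $C$ are positive absolute constants that may change from line to line. *Negligible* means smaller than every power of $z$.

Our method starts from an exact rewriting of $H$ in terms of charged kinks. Such kinks are familiar from Wigner lattices [7], and kinks on weakly coupled chains have long been modeled by Ising spins [8]. What we add is a bound on their mutual Coulomb interaction that is uniform in the volume.

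Let $u$ be the unit vector along the chains, and put $\tau_i=(s_i+s_{i+u})/2$. Then $\tau_i=\pm1$ if $\sigma_i\neq\sigma_{i+u}$ (a kink), and $\tau_i=0$ otherwise. Moreover, $\tau_i\tau_{i+u}\ge0$. With $\Omega=(|\mathbf k|^2+\mu^2)^{1/2}$ and $Y\in\mathbb R^2$,

$$v_\mu(x,Y)=\int\frac{d^2k}{2\pi\Omega}\,e^{i\mathbf k\cdot Y-\Omega|x|}\qquad(x\neq0).\tag{4}$$

Define $U_\mu(x,Y)$, for all $x$, by inserting the factor $\operatorname{sech}^2(\Omega/2)$ into this integral.

**Lemma 1.** Let $0<\mu\le\nu\le1/4$.

(a) $U_\mu-U_\nu$ is positive definite, and $U_\mu(0)=2-2\tanh(\mu/2)$.

(b) $|U_\mu(\mathbf r)|\le Ce^{-\mu|\mathbf r|/2}/|\mathbf r|$ for $|\mathbf r|\ge1$.

(c) If $d=1$ or $R$ is large, then $(f,U_\mu^Lf)\ge\frac12\|f\|^2$ for all real $f$. If $f_if_{i+u}\ge0$ for all $i$, the constant improves to $6/5$.

*Proof.* (a) The Fourier transform of $U_\mu$ on $\mathbb R^3$ is $4\pi\operatorname{sech}^2(\Omega/2)/(\theta^2+\Omega^2)$, where $\theta$ is conjugate to $x$. It decreases with $\mu$. Also, $U_\mu(0)=\int_\mu^\infty\operatorname{sech}^2(\Omega/2)\,d\Omega$.

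(b) Put $a(t)=t\,v_\mu(|x|+t,Y)$. Expanding $\operatorname{sech}^2$ in exponentials and summing by parts twice gives

$$U_\mu=-4\sum_{j\ge0}(-1)^ja(j)=a(1)-\sum_{j\ge0}(-1)^j[a(j+2)-2a(j+1)+a(j)].$$

Now use $|a''(t)|\le Ce^{-\mu|\mathbf r|/2}/(t^2+|\mathbf r|^2)$.

(c) By (a), it suffices to take $\mu=1/4$. By (b), the interchain part of the form then tends to zero in norm as $R\to\infty$. Substituting $\gamma=\operatorname{sech}^2(\Omega/2)$, the symbol of the intrachain part becomes

$$\int_0^{\gamma_0}\frac{d\gamma}{1-\gamma\cos^2(\theta/2)}\ge\gamma_0+\tfrac12\gamma_0^2\cos^2(\theta/2),\qquad\gamma_0=\operatorname{sech}^2\tfrac18 .$$

The form with symbol $\cos^2(\theta/2)$ is $\frac12\|f\|^2+\frac12\sum_if_if_{i+u}$. Finally, $\gamma_0>0.98$ and $\gamma_0+\gamma_0^2/4>1.22$. ∎

For $(x,y)\ne0$, we have

$$v_\mu(x,Ry)=J_\mu(y)\,\delta_{x,0}+\tfrac14\big[U_\mu(x-1,Ry)+2U_\mu(x,Ry)+U_\mu(x+1,Ry)\big].$$

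For $x\ne0$, this follows from Eq. (4). For $x=0$, it defines $J_\mu$. The alternating sum over $x$ cancels the $U$ terms, and Poisson summation gives Madelung's formula

$$J_\mu(y)=\sum_x(-1)^xv_\mu(x,Ry)=4\sum_{k=1,3,\dots}K_0\big(R|y|\sqrt{\pi^2k^2+\mu^2}\big).$$

Consequently,

$$H=\tfrac18(\tau,U_\mu^L\tau)+\tfrac18\sum_x\sum_{y\ne y'}J^L_\mu(y-y')\,s_{x,y}s_{x,y'}+\text{const}.\tag{5}$$

The exponential decay of $K_0$ implies $\sum_{|y|>1}|y|^2J_\mu(y)\le CJ^{4/3}$, and $|J_\mu(y)-4J|\le C\mu^2J^{1/2}$ for $|y|=1$. Under (3), therefore,

$$D:=\beta(H-H_I)=\tfrac\beta8\big[(\tau,U_\mu^L\tau)-2\|\tau\|^2\big]+O(Nz^{4/3}).\tag{6}$$

We now turn to the thermodynamics. Include a staggered field through the weight $e^{-\beta H+h\sum_i\sigma_i}$. Let $p=N^{-1}\ln Z$, and let $\langle\cdot\rangle$ be the Gibbs average. The subscript $I$ marks the corresponding quantities for $H_I$.

**Lemma 2.** For every $h$, every set of sites $S$, and every real $f$,

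$$\Big\langle\prod_{i\in S}\tau_i^2\Big\rangle_I\le(2z)^{|S|},\qquad\langle(f,\tau)^2\rangle_I\le2z\|f\|^2 .$$

*Proof.* We use Hölder's inequality for traces, as in Ref. [9]. A bond along a chain carries the matrix $Q=1+zX$, where $X$ is the first Pauli matrix. Inserting an observable on bond $i$ replaces $Q$ by some matrix $Q^{1/2}B_iQ^{1/2}$.

Let $\Gamma$ be the positive diagonal matrix of the weights within one cross section. Put $W=\mathbf Q^{1/2}\Gamma\mathbf Q^{1/2}>0$, where $\mathbf Q$ is the tensor product of the $Q$'s. The expectation of the product of the observables is

$$\operatorname{Tr}\prod_x\Big[\Big(\bigotimes_yB_{x,y}\Big)W\Big]\Big/\operatorname{Tr}W^L .$$

By Hölder's inequality, its modulus is at most $\prod_i\|B_i\|$.

For $\tau_i^2$, we have $B_i=zXQ^{-1}$, of norm $z/(1-z)$. This gives the first bound. For $e^{f\tau_i}$,

$$B_i=1\pm\frac{z\sinh f}{\sqrt{1-z^2}}\begin{pmatrix}0&1\\-1&0\end{pmatrix}+z(\cosh f-1)XQ^{-1}.$$

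Hence

$$\|B_i\|\le1+\frac{f^2}2\Big[\frac{z^2}{1-z^2}+\frac z{1-z}\Big]+O(f^4).$$

Expanding $\langle e^{\lambda(f,\tau)}\rangle_I$ to second order in $\lambda$ gives the second bound. ∎

**Theorem 1.** For $d=1,2,3$, every $h$, and every observable $F\ge0$,

$$|p-p_I|\le\varepsilon,\qquad\langle F\rangle\le e^{\varepsilon N}\langle F^9\rangle_I^{1/9}.\tag{7}$$

For $h>0$, moreover, $|\langle\bar\sigma\rangle-\langle\bar\sigma\rangle_I|\le3\sqrt{\varepsilon/h}$.

In the critical region, the natural scale of both $p_I$ and $h$ is $z$. Since $\varepsilon\ll z$, the theorem resolves the Ising equation of state.

*Proof.* In the spirit of Ref. [10], we split off the long-range part. Put $\nu=z^{1/60}$ and $U_\mu^L=U_\nu^L+G$. By Lemma 1, $G$ is positive definite, $G(0)\le C\nu$, and $U_\nu^L(0)=2+O(\nu)$.

Lemma 2 bounds the mean of $(\tau,G\tau)$ by $2zNG(0)$. It bounds the mean of the off-diagonal part of $(\tau,U_\nu^L\tau)$ by $CNz^2\nu^{-3}$. Hence

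$$\langle D\rangle_I\le C\beta\nu zN.\tag{8}$$

For the opposite direction, we drop $G$. Put $\rho=z^{-1/50}$. Let $S$ be the set of kinks that have another kink within distance $\rho$, measured in lattice steps. Pairs at distance greater than $\rho$ contribute a negligible amount per site, by Lemma 1(b) and $\nu\rho=z^{-1/300}$. Applying Lemma 1(c) to the restriction of $\tau$ to $S$ gives

$$(\tau,U_\mu^L\tau)-2\|\tau\|^2\ge-\tfrac45|S|-C\nu\|\tau\|^2-z^2N .$$

With $\alpha=C\beta\nu$, it follows that

$$e^{-9D/8}\le e^{CNz^{4/3}}\big(e^\alpha z^{-9/20}\big)^{|S|}\prod_{i\notin S}\big[1+(e^\alpha-1)\tau_i^2\big].$$

Sum over the possible sets $S$, expand the product, and use Lemma 2:

$$\langle e^{-9D/8}\rangle_I\le e^{C\beta\nu zN}\sum_Sw^{|S|},\qquad w=2e^\alpha z^{11/20}.$$

Each $S$ splits into $\rho$-connected components of size $k\ge2$. At most $(C\rho^3)^{k-1}$ such components contain a given site. The last sum is therefore at most $\exp(CN\rho^3w^2)\le\exp(CNz^{1.04})$. Thus

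$$\ln\langle e^{-9D/8}\rangle_I\le C\beta\nu zN.\tag{9}$$

We have $N(p-p_I)=\ln\langle e^{-D}\rangle_I$ and $\langle F\rangle=\langle Fe^{-D}\rangle_I/\langle e^{-D}\rangle_I$. Since $\beta\nu z\ll\varepsilon$, the inequalities of Jensen and Hölder turn (8) and (9) into (7).

Convexity in $h$ places $\langle\bar\sigma\rangle$ between the Ising magnetizations at $h\pm h'$, up to an error $2\varepsilon/h'$. The Ising magnetization is concave for $h\ge0$ by the GHS inequality [11], so these values differ from its value at $h$ by at most $h'/h$. Take $h'=\sqrt{\varepsilon h}$ if $\varepsilon\le h$. Otherwise the claim is trivial. ∎

To reach correlation functions, we set $h=0$ from now on and add bond variables. Given $\sigma$, open each nearest-neighbor bond joining equal spins independently, with probability $1-e^{-2K_\parallel}$ or $1-e^{-2K_\perp}$. For $H_I$, this is the Edwards–Sokal coupling to the random-cluster model, whose standard properties we take from Ref. [12].

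The relative density of the two measures is unchanged, so (7) extends to functions of spins and bonds. In what follows, $P$ and $\langle\cdot\rangle$ may refer to either model. Both are translation invariant and satisfy (7).

For a set of sites $\Lambda$, let $\partial\Lambda$ consist of its sites with a neighbor outside. Let $\phi^0_\Lambda$ and $\phi^1_\Lambda$ be the free and wired random-cluster measures. Let $\langle\cdot\rangle^f_\Lambda$ be the free Ising state, and $\langle\cdot\rangle^+_\Lambda$ the Ising state with plus spins on $\partial\Lambda$. Call a cluster *inner* if it lies in $\Lambda\setminus\partial\Lambda$. For $A\subset\Lambda$, let $E_A$ be the increasing event that every inner cluster contains an even number of points of $A$.

**Lemma 3.** Put $\eta=(\varepsilon|\Lambda-\Lambda|)^{1/2}$. Every increasing event $E$ of the bonds in $\Lambda$ satisfies

$$\phi^0_\Lambda(E)-C\eta\le P(E)\le\phi^1_\Lambda(E)+C\eta .$$

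Moreover, $\langle\sigma_A\rangle=\langle\sigma_A1_{E_A}\rangle+O(\eta)$.

*Proof.* A greedy choice gives $M\ge N/|\Lambda-\Lambda|$ disjoint translates of $\Lambda$. Let $X_j$ be the corresponding translates of a variable $X$ with $|X|\le1$. Suppose that

$$\big\langle e^{\lambda\sum_j(X_j-b)}\big\rangle_I\le e^{\lambda^2M/2}\qquad(\lambda>0).$$

Jensen's inequality and (7) then give $\lambda M(\langle X\rangle-b)\le\varepsilon N+9\lambda^2M/2$. Optimizing $\lambda$ yields $\langle X\rangle\le b+\sqrt{18}\,\eta$.

By Hoeffding's lemma, the supposition holds whenever the successive conditional Ising means of the $X_j$ are at most $b$. For $X=\pm1_E$, use the fact that the conditional probability of $E$, given the bonds outside $\Lambda$, lies between $\phi^0_\Lambda(E)$ and $\phi^1_\Lambda(E)$.

For $X=\pm\sigma_A1_{E_A^c}$, condition on all bonds and on all spins outside the inner clusters of the translates. Those clusters carry independent fair signs. The $X_j$ are then independent with mean zero. ∎

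Let $|A|=n$ be even; odd correlations vanish by symmetry. Let $F_A\subset E_A$ be the increasing event that every cluster of the bonds in $\Lambda$ meets $A$ evenly. On $F_A$, we have $\sigma_A=1$. Furthermore, $\phi^0_\Lambda(F_A)=\langle\sigma_A\rangle^f_\Lambda$ and $\phi^1_\Lambda(E_A)=\langle\sigma_A\rangle^+_\Lambda$. Hence

$$2\langle\sigma_A\rangle^f_\Lambda-\langle\sigma_A\rangle^+_\Lambda-C\eta\le\langle\sigma_A\rangle\le\langle\sigma_A\rangle^+_\Lambda+C\eta .\tag{10}$$

A monotone coupling of the spins gives

$$0\le\langle\sigma_A\rangle^+_\Lambda-\langle\sigma_A\rangle^f_\Lambda\le\sum_{a\in A}\langle\sigma_a\rangle^+_\Lambda .\tag{11}$$

Take $\Lambda=A+q$, with $q$ a box centered at the origin, and apply (10) to both models. However far apart the points of $A$ are,

$$|\langle\sigma_A\rangle-\langle\sigma_A\rangle_I|\le Cn\big(\langle\sigma_0\rangle^+_q+\sqrt{\varepsilon|q|}\big).\tag{12}$$

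We first apply these tools to the chain, where no anisotropy is involved.

**Theorem 2.** Let $d=1$.

(a) For every $T>0$, without assumption (3), $\langle\bar\sigma^2\rangle\to0$ as $L\to\infty$.

(b) For $z\le z_0$ and every $x$, $\limsup_{L\to\infty}|\langle\sigma_0\sigma_x\rangle-e^{-2z|x|}|\le z^c$.

(c) If $L\to\infty$ with $Lz\to\lambda\in(0,\infty)$, the total variation distance between the Coulomb and Ising measures tends to zero.

*Proof.* (a) We adapt the relative-entropy method of Ref. [13]. A spin flip would reverse the kink charges, so we use a lattice shift instead.

Let $\psi_x=\sum_{x'\ne x}V(x-x')s_{x'}$. By Eq. (5), $\sum_xs_x\psi_x$ is minimal at $\sigma\equiv1$, where it is at least $-CL$. Conditioning on the other spins gives $\langle s_x\psi_x\rangle=-\langle\psi_x\tanh(\beta\psi_x/4)\rangle$. Thus $\langle|\psi_x|\rangle\le C_\beta$, with $C_\beta$ depending only on $\beta$.

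Let $\Theta$ permute the charges on $\{1,\dots,n\}$ cyclically by one step. We claim that

$$H\circ\Theta+H\circ\Theta^{-1}-2H\le C+|\psi_1|+|\psi_n| .$$

Pairs that move together keep their energy. The charges at $2,\dots,n-1$ interact with the exterior through second differences of $V$. These are $O(r^{-3})$ and have a bounded sum. The remaining terms are bounded by $|\psi_1|+|\psi_n|$ plus sums of first differences, which are $O(r^{-2})$. This proves the claim.

Both $\beta\langle H\circ\Theta^{\pm1}-H\rangle$ are relative entropies, hence nonnegative. Each is therefore bounded uniformly in $n$ and $L$. For every event $\mathcal A$, this implies

$$P(\mathcal A)\ln\frac1{P(\Theta\mathcal A)}\le C_\beta .$$

Suppose that $\langle\bar\sigma^2\rangle$ stays bounded away from zero along a subsequence, and pass to a stationary local limit. Let $X_n$ and $X_n'$ be the averages of $\sigma$ over $[1,n]$ and $[1-n,0]$. By the ergodic theorem, they converge to the same random variable. It is not identically zero, because $\langle X_n^2\rangle\ge\langle\bar\sigma^2\rangle$ on every ring.

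For some $\delta>0$, the events $\mathcal A=\{X_nX_n'>\delta\}$ thus have probability bounded below. But $\Theta$ fixes $X_n'$ and maps $X_n$ to $-X_n+O(1/n)$. Hence $P(\Theta\mathcal A)\to0$, a contradiction.

(b) Use (12) with $q$ of radius $\lceil\beta/z\rceil$, for which $\langle\sigma_0\rangle^+_q\le2e^{-2\beta}$. The Ising correlation tends to $[(1-z)/(1+z)]^{|x|}$.

(c) Let $f$ be the density of the Coulomb measure with respect to the Ising measure. Taking $F=f^{1/8}$ in (7) gives $\langle f^{1/8}\rangle\le e^{9\varepsilon L/8}$. The relative entropy is therefore at most $9\varepsilon L\to0$, and Pinsker's inequality applies. ∎

In the limit (c), the kinks form a Poisson process of intensity $\lambda$ on the unit circle, conditioned to have an even number of points. The law of $\bar\sigma$ thus depends only on $1/(4T)-\ln L$. Ref. [2] observed a data collapse in the variable $T_0/T-\ln L$, with $T_0=0.2484(8)$ fitted at finite $L$. Part (c) proves this scaling form for our boundary conditions, with the asymptotic value $T_0=1/4$.

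In higher dimensions, we must also carry order to arbitrarily large distances. For this we use reflection positivity [4].

Let $\vartheta$ be the reflection in a plane midway between lattice layers. It reverses the sign factor in $\sigma_i$. The coupling between the two halves therefore enters $-H$ as

$$\tfrac14\sum_{i,j}V(i-\vartheta j)(-1)^{i+j}\sigma_i\sigma_{\vartheta j},$$

with $i,j$ in one half and $(-1)^i$ the parity of $i$. Apply Eq. (4) in the direction normal to the plane. For every periodic image, the decaying exponential factorizes into equal functions of $i$ and $j$. The kernel is thus positive definite, and the measure is reflection positive. Two consequences are proved in Ref. [4].

*Chessboard estimate.* Tile the torus by blocks $B$, with an even number in each direction. For a nonnegative, reflection-symmetric function $f$ of the spins in a block, and any $k$ distinct blocks,

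$$\Big\langle\prod_{j=1}^kf_{B_j}\Big\rangle\le\Big\langle\prod_{\text{all }B}f_B\Big\rangle^{k|B|/N}.$$

It covers events of the bonds inside the blocks, after averaging over those bonds.

*Infrared bound.* Write $H=\sum_{\mathbf k}\mathcal E(\mathbf k)|\hat\sigma(\mathbf k)|^2$ with $\mathcal E(0)=0$, using the unitary Fourier transform. Then $\langle|\hat\sigma(\mathbf k)|^2\rangle\le1/(2\beta\mathcal E(\mathbf k))$ for $\mathbf k\neq0$.

For $d=2$, define

$$g=\sinh2K_\parallel\,\sinh2K_\perp,\qquad m_0=\begin{cases}(1-g^{-2})^{1/8},&g>1,\\0,&g\le1.\end{cases}$$

The Ising model is critical at $g=1$, and $m_0$ is its spontaneous magnetization [14].

**Theorem 3.** Let $d=2$, $z\le z_0$, and $g\le2$. If $L$ is a sufficiently large multiple of an integer depending on $z$, then, for every set of sites $A$,

$$|\langle\sigma_A\rangle-\langle\sigma_A\rangle_I|\le|A|^2z^c,\qquad\big\langle\big||\bar\sigma|-m_0\big|\big\rangle\le z^c .$$

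*Proof.* Put $t=z^{1/800}$ and $\ell=\lceil z^{-1/400}\rceil$. Divide the torus into cells of length $b=\lceil\ell/z\rceil$ and width $\ell$, with $L$ a multiple of $10b\ell$. Let $q$ be the box extending five cells from the origin in each direction. Then $\varepsilon|q|\le Cz^{1/200}$. In Steps 1 to 3, we assume $g\ge1+t$.

*Step 1: Ising estimates.* Define $K^*$ by $\sinh2K\sinh2K^*=1$. The inverse correlation lengths of the dual Ising model, along and across the chains, are [14]

$$2(K_\perp-K_\parallel^*)\ge czt,\qquad2(K_\parallel-K_\perp^*)\ge ct .$$

By Griffiths' inequality, the dual two-point function $G^*$ is supermultiplicative. It is therefore bounded by the corresponding exponentials on the axes. The inequalities $G^*(x,y)^2\le G^*(2x,0)$ and $G^*(x,y)^2\le G^*(0,2y)$ extend these bounds off the axes. At a distance of half a cell or more, $G^*\le e^{-ct\ell}$, which is negligible.

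Regard plus boundary conditions on a dual box as fields $h_j$ acting next to the boundary. By GHS concavity, the magnetization at the center is at most $\sum_jh_jG^*(j)$. This magnetization equals the wired probability of a dual-open path from the center to the boundary. Hence such a path, in a box of radius one cell, has negligible probability, whatever the bonds outside.

The free and wired probabilities of a bond differ by at most the free-measure probability that its dual bond is joined to the boundary [12]. Use a monotone coupling and sum over bonds. For $|A|=n$, the restrictions of $\phi^0_{A+2q}$ and $\phi^1_{A+2q}$ to $A+q$ then differ in total variation by $n$ times a negligible amount.

*Step 2: a Peierls estimate for both models.* Call a cell bad if a dual-open path joins it to the boundary of the $3\times3$ array centered on it. This is a symmetric event in the concentric $5\times5$ block $B$.

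By Step 1, its conditional Ising probability given the bonds outside $B$ is at most a negligible $\delta_0$. By (7), all central cells of a tiling by such blocks are bad with probability at most

$$\big(e^{\varepsilon|B|}\delta_0^{1/9}\big)^{N/|B|}.$$

Here $\varepsilon|B|\le1$. Among any $k$ cells, at least $k/25$ are central cells of one tiling. The chessboard estimate shows that all $k$ are bad with probability at most $\delta_1^k$, where $\delta_1$ is negligible.

Suppose that $a$ and $a'$ are connected to the boundaries of $a+q$ and $a'+q$, respectively, but not to each other. Then a dual-open circuit either surrounds one of the two clusters or winds around the torus. All cells that it meets are bad. They form a connected set of $k$ cells, which lies within $k$ cells of $a$ or $a'$ unless $k\ge L/2b$. The probability of this situation is at most

$$\sum_{k\ge1}Ck^2(C\delta_1)^k+N\sum_{k\ge L/2b}(C\delta_1)^k,$$

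which is negligible for large $L$.

The same count in the infinite Ising system shows that a finite cluster reaches $\partial q$ from the origin with negligible probability. With Step 1, both $\phi^0_{2q}(0\leftrightarrow\partial q)$ and $\phi^1_{2q}(0\leftrightarrow\partial q)$ therefore equal $m_0$ up to a negligible error. In particular,

$$\langle\sigma_0\rangle^+_{2q}\le m_0+\text{negligible}.\tag{13}$$

*Step 3: correlations.* Define $E_A$ with respect to $A+q$. By Step 2, all points of $A$ outside inner clusters belong to one cluster, except with probability $n^2$ times a negligible amount. On $E_A$ their number is even, so that $\sigma_A=1$. Lemma 3 gives

$$\langle\sigma_A\rangle=P(E_A)+O(n^2z^{1/400}).$$

Now apply Lemma 3 in $A+2q$. By Step 1, $P(E_A)$ is the same for the two models up to $O(nz^{1/400})$. This proves the first claim.

If the boxes $a+2q$ are mutually separated, $E_A$ says that each $a$ is connected to the boundary of $a+q$. For $n=2,4$, we then obtain

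$$\langle\sigma_A\rangle=m_0^n+O(z^c).\tag{14}$$

*Step 4: the case $g<1+t$.* Increasing $K_\perp$ until $g=1+t$ can only increase $\langle\sigma_0\rangle^+_{2q}$. By (13), this quantity is thus at most $Ct^{1/8}$. The first claim follows from (12). Eq. (14) follows from (10), since $m_0\le Ct^{1/8}$ and the plus state factorizes over separated boxes.

Finally, average (14) over the positions of the points. For large $L$, this yields $\langle(\bar\sigma^2-m_0^2)^2\rangle\le Cz^c$. Since $(|\bar\sigma|-m_0)^4\le(\bar\sigma^2-m_0^2)^2$, the second claim follows after decreasing $c$. ∎

For $d=3$, no exact solution is available, so we compare the two order parameters directly. Let $\Psi(\beta)=\langle\bar\sigma^2\rangle_I$ on the same torus, at fixed $R$. The range considered below contains the Ising critical point. Indeed, the chain mean-field bound and the planar solution place it between $K_\perp\approx z/4$ and $K_\perp\approx z$.

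**Theorem 4.** Let $d=3$, $z\le z_0$, and $z/8\le K_\perp\le4z$. Put $\delta=z^{1/5000}$. For all sufficiently large $L$,

$$2\Psi(\beta-\delta)-\Psi(\beta+\delta)-\delta\le\langle\bar\sigma^2\rangle\le\Psi(\beta+\delta)+\delta .$$

Since $\Psi$ is increasing and bounded, $\langle\bar\sigma^2\rangle=\Psi(\beta)+O(\sqrt\delta)$ outside a set of $\beta$ of measure $O(\sqrt\delta)$.

*Proof.* Put $\ell=\delta^{-2}$ and $\ell'=\delta^{-14}$, and round box sizes to integers. Let $B$ be a chain segment of length $\ell/z$ centered at the origin, and let $\bar\sigma_B$ be the average over $B$.

Eq. (5), Lemma 1(c), and the bounds on $J_\mu$ give $\beta\mathcal E(\mathbf k)\ge c(k_\parallel^2+z|k_\perp|^2)$. The same holds for the Ising model at $\beta\pm\delta$. For all these measures and large $L$, the infrared bound yields

$$0\le\langle\bar\sigma_B^2\rangle-\langle\bar\sigma^2\rangle\le C\int_{[-\pi,\pi]^3}\frac{\min\{1,(z/\ell k_\parallel)^2\}}{k_\parallel^2+z|k_\perp|^2}\,d^3k\le\frac{C\beta}\ell .\tag{15}$$

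It remains to control the Ising difference $\Delta_A=\langle\sigma_A\rangle^+-\langle\sigma_A\rangle^f$ for pairs in $B$. We make an argument of Lebowitz [15] quantitative.

Consider a box of size $(\ell'/z)\times\ell'\times\ell'$. Let $Z^f$ be its free partition function, and $Z^+$ that with plus spins outside, both with bond weights $e^{K\sigma_i\sigma_j}$. Then $0\le\ln(Z^+/Z^f)\le C\beta\ell'^2$. By Griffiths' inequalities, the $\beta$ derivative of this logarithm is at least $\frac18\sum_e\Delta_e$, summed over the bonds along the chains.

Each of the intervals $[\beta-\delta,\beta]$ and $[\beta,\beta+\delta]$ therefore contains a value, $\beta_-$ or $\beta_+$, at which some such bond satisfies

$$\Delta_e\le C\beta z/(\delta\ell').$$

Let $q_k$ be the centered box with radii $k\ell'/z$, $k\ell'$, $k\ell'$. By translation and monotonicity in the volume, the last bound holds in $q_2$ for every bond of $B$.

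Work at $\beta_\pm$, and put $m=\langle\sigma_0\rangle^+_{q_3}$. For $a,j\in B$, Griffiths' inequalities give $\langle\sigma_a\sigma_j\rangle^+_{q_2}\ge m^2$. For a bond $e=\{j,j'\}$, the Ginibre–Lebowitz inequality [15] states that

$$\big|\langle\sigma_a\sigma_j\rangle^+\langle\sigma_a\sigma_{j'}\rangle^f-\langle\sigma_a\sigma_{j'}\rangle^+\langle\sigma_a\sigma_j\rangle^f\big|\le\Delta_e .$$

In $q_2$, the ratio $\langle\sigma_a\sigma_j\rangle^f/\langle\sigma_a\sigma_j\rangle^+$ thus changes by at most $\Delta_e/m^4$ across each bond of $B$. It equals 1 at $j=a$. Summing along $B$ gives $\Delta_{\{a,j\}}\le C\beta\ell/(\delta\ell'm^4)$.

This bound persists in $q_4$, where (11) also gives $\Delta_{\{a,j\}}\le2m$. Taking the smaller of the two bounds, we find in $q_4$

$$\Delta_{\{a,j\}}\le C(\beta\ell/\delta\ell')^{1/5}\le C\delta^2 .$$

Let $G_\pm$ be the Ising correlation of $a$ and $j$ on the torus at $\beta\pm\delta$. At any one temperature, torus correlations lie between the free and plus ones. Monotonicity in $\beta$ therefore gives, at the original $\beta$,

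$$G_--C\delta^2\le\langle\sigma_a\sigma_j\rangle^f_{q_4}\le\langle\sigma_a\sigma_j\rangle^+_{q_4}\le G_++C\delta^2 .$$

Insert this into (10) with $\Lambda=q_4$, for which $\eta\le C\delta^4$. Averaging over $a,j\in B$ and using (15) proves the theorem, since $C\beta\delta^2\le\delta$. ∎

Table I collects the critical laws that the Coulomb system inherits. The planar entries combine our theorems with the exact Ising solution [14]. The specific-heat entry follows from (7) by taking second differences in $\beta$. Averaged over a window of half-width $z^{1/300}$, the two specific heats differ by $O(\beta^2z^{1+1/300})$, whereas their natural scale is $\beta^2z$.

| Quantity | $d$ | Coulomb system | Range or accuracy |
|---|---|---|---|
| Correlation function | 1 | $\exp(-2\lvert x\rvert e^{-1/(4T)})$ | error $z^c$ |
| Finite-size variable | 1 | $1/(4T)-\ln L$ | exact as $L\to\infty$ |
| Order parameter | 2 | $(1-g^{-2})^{1/8}$ | $1+z^c\le g\le2$ |
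| Correlation across chains at $g=1$ | 2 | $\propto\lvert y\rvert^{-1/4}$ | $1\ll\lvert y\rvert\le z^{-c}$ |
| Averaged specific heat | 2 | $\propto-\ln\lvert g-1\rvert$ | $z^c\le\lvert g-1\rvert\ll1$ |
| Equation of state | 1–3 | that of $H_I$ | error $3\sqrt{\varepsilon/h}$ |
| Order parameter | 3 | that of $H_I$ | Theorem 4 |

*Table I. Ising laws established for the Coulomb system. For $d=2,3$, $z\asymp\sqrt R\,e^{-\pi R}$ in the critical region.*

These results fall short of full universality in three respects. For $d=2,3$, they require large $R$ and do not reach the isotropic lattices simulated in Refs. [1,2]. At fixed $R$, they leave an exponentially narrow window around the Ising critical temperature unresolved. Above that temperature, they show the order parameter to be exponentially small, but not exactly zero. We have made no attempt to optimize the constants.

In conclusion, Ising critical laws can be derived for a system whose only interaction is the Coulomb repulsion. For the chain, the derivation settles the absence of staggered order and the finite-size scaling at zero temperature. For lattices of well-separated chains, it gives the Ising order parameter in two and three dimensions and all planar correlation functions, with errors exponentially small in the chain spacing.

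---

[1] A. Möbius and U. K. Rößler, arXiv:cond-mat/0309001.

[2] A. Möbius and U. K. Rößler, Phys. Rev. B **79**, 174206 (2009); arXiv:0904.3723.

[3] Q. Yang, H.-H. Tu, Y. Deng, and P. Corboz, arXiv:2612.14696.

[4] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980).

[5] A. Giuliani, R. L. Greenblatt, and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

[6] OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.

[7] J. Hubbard, Phys. Rev. B **17**, 494 (1978); S. Fratini, B. Valenzuela, and D. Baeriswyl, Synth. Met. **141**, 193 (2004).

[8] T. Bohr and S. A. Brazovskii, J. Phys. C **16**, 1189 (1983); S. Teber et al., arXiv:cond-mat/0112081.

[9] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[10] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

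[11] R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[12] G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).

[13] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981).

[14] L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio, and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973); B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, Cambridge, 1973).

[15] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).
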